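\documentclass[11pt, reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\self}{sl}
\DeclareMathOperator{\lk}{\ell k}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\PD}{PD}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\begin{document}
\title[The tau-invariant of the boundary of a holomorphic curve]{A short proof of the tau-invariant formula for holomorphic curves in Stein domains}
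\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K18, 57K33, 57K43}

\begin{abstract}
Alfieri and Cavallo computed Hedden's invariant $\tau_\xi$ for the transverse links that bound pseudo-holomorphic curves in a Stein filling of a rational homology sphere. We give a short proof of their theorem. To bound $\tau_\xi$ from below we replace the monodromy of an open book by the identity. To bound it from above we build the filling outwards from a tubular neighbourhood of the curve, and apply the degree formula for cobordism maps twice. The argument uses neither quasi-positive braids nor large surgeries, and it does not quote the $\tau$-Bennequin inequality or the relative adjunction inequality.
\end{abstract}
\maketitle

\section{Introduction}
The invariant $\tau$ of Ozsv\'ath and Szab\'o \cite{OSz-tau} bounds from below the genus of the smooth surfaces in $D^4$ with a given boundary. Its value is hard to find in general. However, if $L$ is the link cut out on $S^3$ by a smooth complex curve then
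\begin{equation}\label{eq:S3}
 2\tau(L)-|L|=\self(L)\:,
\end{equation}
where $|L|$ is the number of components and $\self(L)$ is the self-linking number \cite{Pla-tb,Cavallo-B}. Hedden \cite{Hedden} defined a version $\tau_\xi$ of $\tau$ in any contact three-manifold with non-zero contact class, and Alfieri and Cavallo \cite{AC} extended Equation \eqref{eq:S3} to Stein fillable rational homology spheres. The purpose of this paper is to give a simpler proof of their result.

\subsection*{Main results}
If $W$ is a four-manifold bounded by a rational homology sphere $M$ then $H_2(W;\Q)\cong H_2(W,M;\Q)$. We use this isomorphism to define the self-intersection of a properly embedded surface, and to evaluate cohomology classes on it.

\begin{teo}[{\cite[Theorem 1.3]{AC}}]\label{teo:main}
 Let $(W,J)$ be a Stein domain whose contact boundary $(M,\xi)$ is a rational homology sphere. For every properly embedded pseudo-holomorphic curve $C\subset W$, with boundary a transverse link $T$, one has
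 \[2\tau_\xi(T)-|T|=\self_\Q(T)=-\chi(C)-[C]\cdot[C]+c_1(J)[C]\:.\]
\end{teo}

Here $\self_\Q$ is the rational self-linking number. The curve may be disconnected, and $T$ need not be null-homologous. As in \cite{AC}, the proof also gives the Stein case of the relative Thom conjecture, which was first proved by Gadgil and Kulkarni \cite{GK}.

\begin{teo}\label{teo:Thom}
 In the setting of Theorem \ref{teo:main}, let $C'\subset W$ be a smooth, oriented, properly embedded surface without closed components. If $\partial C'=T$ and $[C']=[C]$ then $\chi(C')\leq\chi(C)$.
\end{teo}

The proof of Theorem \ref{teo:main} in \cite{AC} places $2\tau_\xi(T)-|T|$ between the other two quantities. It then shows that these are equal, using Hayden's ascending surfaces \cite{Hayden}, the characteristic foliation of a Bennequin surface, and a contact surgery calculation. Hedden and Raoux \cite{HR-Thom} later obtained the corresponding equalities for null-homologous links, with a Chern class calculation in place of this last step. Theirs is the simplest proof we know of. Both arguments rely on two inequalities, which carry all the Floer-theoretic content of the theorem.
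\begin{itemize}
 \item The \emph{$\tau$-Bennequin inequality} gives the lower bound. It is proved either by large Legendrian surgeries \cite{Pla-tb,Hedden,LW,HR-tight}, or from the Legendrian invariant of \cite{LOSSz} and a calculation of its grading \cite{OSt,Cavallo-L}.
 \item The \emph{relative adjunction inequality} \cite{HR} gives the upper bound. It rests on a description of $\tau$ by large surgeries, a K\"unneth formula for cobordism maps, and a vanishing theorem for closed surfaces. For null-homologous links one can use Zemke's link cobordism maps \cite{Zemke} instead.
\end{itemize}

We prove both bounds directly. An open book gives a Heegaard diagram for $T$ in which the contact class is dual to a single generator $\x$. We show that its Alexander grading $A(\x)$ satisfies
\[\self_\Q(T)=2A(\x)-|T|\leq2\tau_\xi(T)-|T|\leq-\chi(C)-[C]\cdot[C]+c_1(J)[C]=\self_\Q(T)\:.\]
For the first equality we observe that the difference of the two sides does not depend on the monodromy, so it is enough to look at an unlink. The first inequality is then the definition of $\tau_\xi$. For the second we start from a neighbourhood of $C$, on whose boundary the link has a copy of $C$ as a \emph{Seifert} surface. The ordinary three-dimensional genus bound applies there, and the rest of $W$ is attached away from the link.

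Several ingredients come from earlier work. The last equality is the known adjunction formula for curves with boundary, see \cite[Lemma 2.13]{EG} and \cite[Proposition 2.2]{HR-Thom}; we repeat its proof with rational coefficients. The Heegaard diagram is that of Baldwin, Vela-Vick and V\'ertesi \cite{BVV}, and Huang and Ramos \cite{HuR} already compared the vector field of the contact generator with the contact structure. Reading an Alexander grading shift from two Maslov gradings is an idea we take from Zemke \cite{Zemke}. Factoring a cobordism map through the neighbourhood of a surface is the usual route to adjunction inequalities \cite{OSz-triangles,HR}; our saving comes from doing so without first closing the surface up.

\section{The contact tau-invariant}\label{section:two}
Floer homology is taken over $\Z/2\Z$. In this section $Y$ is the connected sum of a rational homology sphere with some (possibly no) copies of $S^1\times S^2$, and $L\subset Y$ is an oriented $\ell$-component link with $[L]=0$ in $H_1(Y;\Q)$. We only consider plane fields and Floer generators whose $\Spin^c$-structure is torsion.

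\subsection{Self-linking numbers}
Let $\eta$ be a co-oriented plane field positively transverse to $L$. Choose a rational $2$-chain $\Delta$ with $\partial\Delta=L$, and a nowhere zero section $f$ of $\eta|_L$, with push-off $L_f$. Writing $e(\eta,f)$ for the relative Euler class, the number
\begin{equation}\label{eq:sl}
 \self(L,\eta)=\lk(L,L_f)-e(\eta,f)[\Delta]
\end{equation}
does not depend on the choices. For a transverse link in a contact manifold it is $\self_\Q$, see \cite{BE}.

If $v$ is a nowhere zero vector field positively tangent to $L$ then we put $\self(v)=\self(L,v^\perp)$. Two such fields $v,v'$ have a \emph{difference class} $d\in H_1(Y\setminus L;\Z)$, dual to the primary obstruction to a homotopy relative to $L$. Their relative Euler classes differ by twice this obstruction, so
\begin{equation}\label{eq:difference}
 \self(v)-\self(v')=-2\lk(d,L)\:.
\end{equation}

\subsection{Heegaard diagrams}
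Let $(\Sigma,\alpha,\beta,\w,\z)$ be an admissible diagram for $L$, with one pair of basepoints $w_i,z_i$ on each component, and let $V$ be a compatible gradient-like vector field. The link follows the flow lines of $V$ through $\z$ and runs against those through $\w$. The complex $\widehat{CF}(Y;\ell)$ counts the holomorphic disks that miss $\w$.

Joining $w_1$ to each of the other $w_i$ by a tube gives a diagram, with a single basepoint, for
\[Y^\sharp=Y\#^{\ell-1}(S^1\times S^2)\:.\]
This changes neither the generators nor the disks and triangles that miss $\w$. Hence $\widehat{CF}(Y;\ell)=\widehat{CF}(Y^\sharp)$, and we can use the ordinary theory with one basepoint. In particular, we get an absolute Maslov grading $\gr_\w$. Tubing the $z_i$ instead gives a second grading $\gr_\z$.

The usual grading formulae hold for all domains on $\Sigma$ if we set $n_\w=\sum_in_{w_i}$. Indeed, adding a component of $\Sigma\setminus\alpha$ raises the Maslov index $\mu$ by two and exactly one $n_{w_i}$ by one, so we can reduce to domains that miss $\w$. The same goes for $\z$.

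\subsection{The Alexander grading}
Let $\y$ be a generator and $\gamma_\y$ the union of the flow lines through its coordinates. Modify $V$, according to fixed local models, near $\gamma_\y$ and near the flow lines through $\w$. The result is a nowhere zero field $v_\y$ which is positively tangent to $L$ and represents the $\Spin^c$-structure $\s_\w(\y)$. The Alexander grading is defined by evaluating the relative Euler class of $v_\y^\perp$ on a rational Seifert surface \cite{OSz-links,Ni}. In our notation the definition reads
\begin{equation}\label{eq:A}
 2A(\y)=\self(v_\y)+\kappa_\ell\:.
\end{equation}
The constant $\kappa_\ell$ depends only on $\ell$, and we do not need its value. It is chosen so that $A$ changes sign on passing to the conjugate diagram $(-\Sigma,\beta,\alpha,\z,\w)$.

The difference class of $v_\y$ and $v_{\y'}$ is $\gamma_\y-\gamma_{\y'}$. For a rational domain $D$ from $\y$ to $\y'$, Equation \eqref{eq:difference} therefore gives the familiar relation
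\begin{equation}\label{eq:relative}
 A(\y)-A(\y')=\lk(\gamma_{\y'}-\gamma_\y,L)=n_\z(D)-n_\w(D)\:,
\end{equation}
compare \cite[Lemma 2.5]{NW}. The generators with $A\leq m$ span a subcomplex $\mathcal F_m\subset\widehat{CF}(Y;\ell)$, and the homology of the associated graded complex is $\widehat{HFL}(Y,L)$. A change of diagram induces a filtered homotopy equivalence.

The next lemma is well known for null-homologous links, see \cite{Zemke}.

\begin{lemma}\label{lemma:gradings}
 We have $2A=\gr_\w-\gr_\z$.
\end{lemma}
\begin{proof}
 Any two generators $\y,\y'$ are joined by a rational domain $D$. By Lee and Lipshitz \cite{LL},
 \[\gr_\w(\y)-\gr_\w(\y')=\mu(D)-2n_\w(D)\:,\]
 where $\mu(D)$ does not involve the basepoints. Subtract the same formula for $\z$ and compare with Equation \eqref{eq:relative}: the functions $2A$ and $\gr_\w-\gr_\z$ differ by a constant. Each of them is a grading, independent of the diagram, on the non-zero finite-dimensional space $\widehat{HFL}(Y,L)$. The conjugate diagram presents the same oriented link and changes the sign of both. So both gradings have support symmetric about zero, and the constant vanishes.
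\end{proof}

\subsection{The invariant \texorpdfstring{$\tau_\xi$}{tau}}
Let $(M,\xi)$ be a contact rational homology sphere, and $\xi_0$ the tight structure on $\#^{\ell-1}(S^1\times S^2)$. The multi-pointed contact class $\widehat c(\xi)\in\widehat{HF}(-M;\ell)$ is the usual one tensored with the bottom generator of the extra factors. In other words, it is the contact class of $(M^\sharp,\xi\#\xi_0)$. When it is non-zero, $-\tau_\xi(L)$ is defined to be the lowest filtration level of $\widehat{CF}(-M;\ell)$ in which it is represented \cite{Hedden,AC}.

The complex $\widehat{CF}(-M;\ell)$ is dual to $\widehat{CF}(M;\ell)$, with opposite Alexander gradings. Moreover, a cohomology class has a representative that vanishes on a subcomplex exactly when it vanishes on the cycles of that subcomplex. Thus
\begin{equation}\label{eq:tau}
 \tau_\xi(L)=\min\big\{m\::\:\mathcal F_m\subset\widehat{CF}(M;\ell)\text{ contains a cycle }u\text{ with }\langle\widehat c(\xi),u\rangle=1\big\}\:.
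\end{equation}

\begin{remark}
 We orient links as in \cite{Zemke}, which gives the signs of \cite{AC}. The opposite convention replaces $\tau_\xi$ by $\tau_{\overline\xi}$, and it is the one in force in \cite[Section 3]{HR-Thom}.
\end{remark}

\section{Transverse links as sections of open books}\label{section:three}
In this section $T$ is any $\ell$-component transverse link in a contact rational homology sphere $(M,\xi)$.

\subsection{The diagram}
After a transverse isotopy, $T$ is part of the binding of an open book supporting $\xi$. This consequence of Giroux's theorem is proved in \cite{BEV} for knots and in \cite{Chatterjee} for links. Near a binding component take coordinates $(s,r,\theta)$ on $S^1\times D^2$ in which the pages are the level sets of $\theta$. For small $\varepsilon$ the curve $\{r=\varepsilon,\ \theta=s\}$ is $C^1$-close to that component, hence transversely isotopic to it, and it crosses each page once. We may therefore assume that
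\[M=M_\phi=S\times[0,1]/\!\sim\hspace{1cm}\text{ and }\hspace{1cm}T=P\times[0,1]/\!\sim\:,\]
where $P=\{p_1,\dots,p_\ell\}$ lies in the interior of the page $S$, and the monodromy $\phi$ fixes each $p_i$ and is the identity near $\partial S$. We write $S_t=S\times\{t\}$.

Choose disjoint properly embedded arcs $a_j$ that cut $S$ into $\ell$ disks, each containing one point of $P$. Let $b_j$ be a small translate of $a_j$, with endpoints moved in the positive direction of $\partial S$, that meets $a_j$ transversely in one point $x_j$. As in \cite{BVV}, we obtain a diagram for $T$ by setting
\begin{gather*}
 \Sigma=S_0\cup-S_{1/2}\:,\hspace{1cm}\alpha_j=\partial\big(b_j\times[\tfrac12,1]\big)\:,\hspace{1cm}\beta_j=\partial\big(a_j\times[0,\tfrac12]\big)\:,\\
 \w=P\times\{\tfrac12\}\:,\hspace{1cm}\z=P\times\{0\}\:.
\end{gather*}
Let $\x$ be the generator whose coordinates are the points $x_j$ on $S_{1/2}$.

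Honda, Kazez and Mati\'c \cite{HKM} proved the following for any open book whose page is cut by the arcs $a_j$ into a single disk: the diagram is weakly admissible, and $\x$ is a cycle in the dual complex $\widehat{CF}(-\Sigma,\alpha,\beta,w)$ that represents the contact class.

\subsection{The contact generator}
\begin{prop}\label{prop:generator}
 For every cycle $u\in\widehat{CF}(M;\ell)$ the pairing $\langle\widehat c(\xi),u\rangle$ is the coefficient of $\x$ in $u$. Furthermore,
 \[2A(\x)-\ell=\self_\Q(T)\:.\]
\end{prop}
\begin{proof}
 Attach $\ell-1$ bands to $\partial S$, joining the disk that contains $p_1$ to each of the other disks, and extend $\phi$ by the identity. The new open book supports $(M^\sharp,\xi\#\xi_0)$, and the $a_j$ cut its page into one disk. Each band doubles to a tube in the Heegaard surface, joining the region of $w_1$ to that of $w_i$. So the first claim is the theorem of Honda, Kazez and Mati\'c for this open book.

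 For the second claim we compare $M_\phi$ with $M_{\Id}$. Let $K\subset S_0$ be the complement of a thin open collar of the boundary. Then $M_\phi$, with its link and its diagram, is obtained from $M_{\Id}$ by cutting along $K$ and regluing by $\phi$. On $M_{\Id}$ choose the gradient-like field $V$ equal to $\partial_t$ near $K$. The flow lines through $\x$ and $\w$ meet $\Sigma$ only in $S_{1/2}$, so $v_\x=\partial_t$ near $K$ as well. Choose also a field $R$, equal to $\partial_t$ near $K$, such that
 \begin{center}
 $(*)$ \emph{$R$ is positively transverse to the pages, and positively tangent to the binding and the link.}
 \end{center}
 The fields $v_\x$ and $R$ survive the regluing, and play the same roles in $M_\phi$. A Reeb field adapted to the open book can be modified near $T$ so as to satisfy $(*)$ and remain positively transverse to $\xi$. Since $(*)$ is a convex condition, $\self(R)=\self_\Q(T)$ in $M_\phi$.

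 The fields $v_\x$ and $R$ point in the same direction along $K\cup T$. Their difference class thus comes from a class
 \[d\in H_1\big(M_\phi\setminus(K\cup T);\Z\big)=H_1(S\setminus P;\Z)\:,\]
 which is the same for $\phi$ and for $\Id$, because nothing changes outside $K$.

 Now $M_{\Id}$ is a connected sum of copies of $S^1\times S^2$, and there both fields represent the unique torsion $\Spin^c$-structure. For $v_\x$ this is because each $\alpha_j$ is a small translate of $\beta_j$, and for $R$ because $(S,\Id)$ supports the tight contact structure. Hence $d$ maps to zero in $H_1(M_{\Id};\Z)=H_1(S;\Z)$. It follows that $d=\sum_ik_im_i$, where $m_i$ is the meridian of the $i$-th component of the link, and so $\lk(d,T)=\sum_ik_i$ in both manifolds. By Equations \eqref{eq:difference} and \eqref{eq:A}, the number
 \[2A(\x)-\self(R)=\kappa_\ell-2\textstyle\sum_ik_i\]
 is the same in $M_\phi$ and in $M_{\Id}$.

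 We compute it in $M_{\Id}$. There $w_i$ and $z_i$ lie in the same region of the diagram, so $A(\x)=0$ by Lemma \ref{lemma:gradings}. Moving $P$ towards $\partial S$ turns the link into $\ell$ small meridians of the binding. They form the standard transverse unlink, so $\self(R)=-\ell$. The number above is therefore $\ell$.
\end{proof}

\section{A direct proof of the slice-Bennequin inequality}\label{section:four}
\begin{teo}\label{teo:sB}
 Let $(W,J)$ be a Stein filling of a contact rational homology sphere $(M,\xi)$. Let $C\subset W$ be a smooth, oriented, properly embedded surface without closed components, whose boundary is an $\ell$-component transverse link $T$. Then
 \[\self_\Q(T)\leq2\tau_\xi(T)-\ell\leq-\chi(C)-[C]\cdot[C]+c_1(J)[C]\:.\]
\end{teo}

The cobordism maps of \cite{OSz-triangles} are defined by composing maps for one-, two- and three-handles, and do not depend on the handle decomposition. Besides this we use three standard facts.

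\begin{enumerate}
 \item[(a)] \emph{The Seifert genus bound.} If $L\subset Y$ bounds an embedded oriented surface $G\subset Y$ without closed components, then $\widehat{HFL}(Y,L)$ vanishes in Alexander gradings greater than $(\ell-\chi(G))/2$. For knots this is \cite[Theorem 5.1]{OSz-knots}. For links, tubing $z_i$ to $w_{i+1}$ for $i<\ell$ gives a knot with the same associated graded complex, and turns $G$ into a Seifert surface of that genus; see \cite[Section 2.1]{OSz-knots} and \cite{OSz-links}.
 \item[(b)] \emph{The degree formula} \cite[Theorem 7.1 and its proof]{OSz-triangles}. Let $X$ be a two-handle cobordism, presented by a Heegaard triple with top generator $\Theta$. If $\psi\in\pi_2(\y,\Theta,\y')$ has $\mu(\psi)=0$, and $\y,\y'$ represent torsion $\Spin^c$-structures, then
 \[\gr_\w(\y')-\gr_\w(\y)=2n_\w(\psi)+\frac{c_1(\s_\w(\psi))^2-2\chi(X)-3\sigma(X)}{4}\:.\]
 \item[(c)] \emph{Stein fillings detect the contact class.} If $(W,J)$ is a Stein filling of any contact three-manifold, and $\mathbf 1$ generates $\widehat{HF}(S^3)$, then $\widehat F_{W,J}(\mathbf 1)$ pairs non-trivially with the contact class. Plamenevskaya \cite[Theorem 4]{Pla-Stein} states this for $HF^+$ and for $W$ turned upside down. Our version follows by duality, since $\widehat{HF}(S^3)$ injects into $HF^+(S^3)$.
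\end{enumerate}

\begin{lemma}\label{lemma:handles}
 Let $X$ be a cobordism from $Y_1$ to $Y_2$, obtained by attaching two-handles away from a link $L_1\subset Y_1$, and let $Z=L_1\times[0,1]\subset X$. Let $\uu$ be a $\Spin^c$-structure on $X$, and suppose that $c_1(\uu)$ and $\PD[Z]$ are torsion on $\partial X$. Then the chain map $\widehat{CF}(Y_1;\ell)\to\widehat{CF}(Y_2;\ell)$ defining $\widehat F_{X,\uu}$ raises the Alexander filtration by at most
 \[\frac{c_1(\uu)[Z]-[Z]\cdot[Z]}{2}\:.\]
\end{lemma}
\begin{proof}
 Take a Heegaard triple subordinate to the attaching circles in the complement of $L_1$, so that it carries both $\w$ and $\z$. The map counts holomorphic triangles $\psi\in\pi_2(\y,\Theta,\y')$ with $\mu(\psi)=n_\w(\psi)=0$ and $\s_\w(\psi)=\uu$. Changing the basepoints changes the $\Spin^c$-structure of a triangle by the dual of $Z$, a purely topological fact \cite[Lemma 3.9]{Zemke}: we have $\s_\z(\psi)=\uu-\PD[Z]$. Apply (b) once with $\w$ and once with $\z$, and subtract. By Lemma \ref{lemma:gradings},
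 \begin{align*}
  2A(\y')-2A(\y)&=\frac{c_1(\uu)^2-\big(c_1(\uu)-2\PD[Z]\big)^2}{4}-2n_\z(\psi)\\
  &=c_1(\uu)[Z]-[Z]\cdot[Z]-2n_\z(\psi)\:.
 \end{align*}
 Since $\psi$ has a holomorphic representative, $n_\z(\psi)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:sB}]
 Attach $\ell-1$ Stein one-handles to $W$, joining $w_1$ to the other $w_i$. This gives a Stein filling $W^\sharp$ of $(M^\sharp,\xi\#\xi_0)$. By (c), the class
 \[\theta=\widehat F_{W^\sharp,J}(\mathbf 1)\in\widehat{HF}(M;\ell)\]
 satisfies $\langle\widehat c(\xi),\theta\rangle=1$. In particular $\tau_\xi(T)$ is defined.

 By Proposition \ref{prop:generator}, every cycle that pairs non-trivially with $\widehat c(\xi)$ contains $\x$. Thus $\tau_\xi(T)\geq A(\x)$ by Equation \eqref{eq:tau}, and this is the first inequality. For the second we find a representative of $\theta$ of low filtration level.

 Remove an open collar of the boundary from $C$ to get $C_0$, and let $N=C_0\times D^2$ be a tubular neighbourhood of $C_0$ in the interior of $W$. Since $C$ has no closed components, $N$ is a union of zero- and one-handles. The link $\partial C_0\times\{0\}$ bounds a copy of $C$ inside $\partial N$, namely
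 \[G=\big(C_0\times\{1\}\big)\cup\big(\partial C_0\times[0,1]\big)\:.\]
 Outside $N$ the surface $C$ consists of cylinders. The complement of $N$ and of a neighbourhood of these cylinders is a connected cobordism, with product sides, between two link exteriors. Decomposing it into handles, we see that $W$ is built from $N$ by attaching one-, two- and three-handles \emph{away from the link}. We move the feet of the one-handles off $G$, and write
 \[W=W_1\cup_{Y_1}X\cup_{Y_2}W_3\:.\]
 Here $W_1$ is $N$ together with the one-handles, $X$ consists of the two-handles, and $W_3$ of the three-handles. Let $T_i=C\cap Y_i$ and $Z=C\cap X$, and let $\uu$ be the restriction to $X$ of the $\Spin^c$-structure of $J$.

 The piece $W_1$ is a four-ball with one-handles, and $W_3$ is a collar of $M$ with one-handles. Hence both have $H^2(\,\cdot\,;\Q)=0$. The classes $c_1(J)$ and $\PD[C]$ thus vanish rationally outside $X$. So Lemma \ref{lemma:handles} applies to $X$, and the products of these classes can be computed there:
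 \[c_1(\uu)[Z]=c_1(J)[C]\hspace{1cm}\text{ and }\hspace{1cm}[Z]\cdot[Z]=[C]\cdot[C]\:.\]

 The extra one-handles of $W^\sharp$ have their feet near the link, where our decomposition is a product, so they can be attached directly to $W_1$. Consequently $\theta$ is the image of $\mathbf 1$ under the one-, two- and three-handle maps
 \[\widehat{HF}(S^3)\longrightarrow\widehat{HF}(Y_1;\ell)\longrightarrow\widehat{HF}(Y_2;\ell)\longrightarrow\widehat{HF}(M;\ell)\:.\]
 We follow the filtration through them.
 \begin{itemize}
  \item The link $T_1$ bounds $G\cong C$ in $Y_1$. By (a), the inclusion of $\mathcal F_g$ is a quasi-isomorphism for $g=(\ell-\chi(C))/2$. So every class in $\widehat{HF}(Y_1;\ell)$ has a representative in $\mathcal F_g$.
  \item By Lemma \ref{lemma:handles}, the two-handle map raises the level by at most $(c_1(J)[C]-[C]\cdot[C])/2$.
  \item The pair $(Y_2,T_2)$ is the connected sum of $(M,T)$ with copies of $S^1\times S^2$. In a connected sum diagram, the three-handle map either kills a generator or forgets its coordinates in the extra summands. These coordinates do not contribute to $A$, so the level does not go up.
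 \end{itemize}
 Thus $\theta$ is represented in $\mathcal F_m$ for $2m=\ell-\chi(C)-[C]\cdot[C]+c_1(J)[C]$, and Equation \eqref{eq:tau} gives $\tau_\xi(T)\leq m$.
\end{proof}

\section{Sharpness for holomorphic curves}\label{section:five}
It remains to see that the two ends of Theorem \ref{teo:sB} agree when the surface is pseudo-holomorphic.

\begin{prop}\label{prop:adjunction}
 For $C$ and $T$ as in Theorem \ref{teo:main} we have $\self_\Q(T)=-\chi(C)-[C]\cdot[C]+c_1(J)[C]$.
\end{prop}
\begin{proof}
 The link $T$ is tangent to $C$ and transverse to $\xi$. So the complex lines $TC$ and $\xi$ are distinct along $T$, and we identify $\xi|_T$ with the restriction of the normal bundle $\nu$ of $C$. Take $\Delta$ and $f$ as in Equation \eqref{eq:sl}, and a vector field $R$ on $M$ which is positively transverse to $\xi$ and tangent to $T$. As complex bundles,
 \[TW|_C\cong TC\oplus\nu\hspace{1cm}\text{ and }\hspace{1cm}TW|_M=\mathbb CR\oplus\xi\:.\]
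 The class $[C]$ is represented by the rational cycle $C-\Delta$. We evaluate $c_1$ on each of its two parts relative to the frame $(R,f)$ along $T$. The line bundle $TC$ contributes $\chi(C)$ and $\mathbb CR$ contributes nothing, so
 \[c_1(J)[C]=\chi(C)+e(\nu,f)[C]-e(\xi,f)[\Delta]\:.\]
 Intersecting $C-\Delta$ with a generic push-off of $C$ bounded by $T_f$ gives
 \[[C]\cdot[C]=e(\nu,f)[C]-\lk(T,T_f)\:.\]
 Subtracting, we get $c_1(J)[C]-[C]\cdot[C]=\chi(C)+\self_\Q(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
 The symplectic form of $W$ is exact, so $C$ has no closed components. Theorem \ref{teo:sB} applies, and by Proposition \ref{prop:adjunction} both of its inequalities are equalities.
\end{proof}

\section{Applications}
\begin{proof}[Proof of Theorem \ref{teo:Thom}]
 Use Theorem \ref{teo:main} for $C$ and Theorem \ref{teo:sB} for $C'$. Since the two surfaces have the same boundary and the same class,
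 \[-\chi(C)=2\tau_\xi(T)-|T|+[C]\cdot[C]-c_1(J)[C]\leq-\chi(C')\:.\qedhere\]
\end{proof}

\begin{remark}
 We used the Stein condition only in (c) and to exclude closed components. Fact (c) also holds for strong symplectic fillings \cite[Theorem 2.13 and Remark 2.14]{Ghiggini}. Hence Theorem \ref{teo:main} remains true for a strong filling of a rational homology sphere, with a compatible $J$ that preserves $\xi$, provided that $C$ has no closed components.
\end{remark}

\end{document}
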